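\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Dd}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\loc}{{\operatorname{loc}}}
\newcommand{\fin}{f_{\mathrm{in}}}

\title[Linearized mean-field limits via a spectral gap]{Linearized mean-field limits with singular\\ interactions via a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

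\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Duerinckx and Jabin that derives the linearized Vlasov equation from Newtonian particles with singular forces near Gibbs equilibrium. Cluster expansions and partition function estimates are replaced by one Poincar\'e inequality, which comes from a computation with two particles. The same argument treats general potentials at high temperature and positive-definite potentials at every temperature, and it reaches forces in $L^{4/3}$. We also compute the initial datum of the limit, which contains a screening term missing from the original statement.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Duerinckx and Jabin~\cite{DJ} showed that small perturbations of the Gibbs equilibrium of a mean-field particle system follow the linearized Vlasov equation, for forces in $L^p$ with $p>\frac43$. This includes the 3D Coulomb force, which lies beyond the results of~\cite{BDJ,DJ2,NN} on the nonlinear limit. The main work in their proof is to bound the partition function. This is done by a cluster expansion at high temperature, followed by an interpolation for potentials in weak $L^2$. For the logarithmic potential at low temperature, the bound is taken from~\cite{DG}.

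We show here that no such bound is needed. The limit only requires the variances of a few symmetric observables at equilibrium, and these are all controlled by a Poincar\'e inequality with a one-page proof. The only tools that we quote are textbook ones, such as the spectral theorem and the Riesz--Thorin theorem.

\medskip
We keep the setting of~\cite{DJ}. Let $\T^d=\R^d/\Z^d$ and $\Dd:=\T^d\times\R^d$, and write $z=(x,v)\in\Dd$. The force is $K=-\nabla W$, where $W\in L^1(\T^d)$ is even and is normalized by $\int_{\T^d}W=0$. The Liouville equation for $N$ particles is
\begin{equation}\label{eq:Liouville}
\partial_tF_N+\sum_{j=1}^Nv_j\cdot\nabla_{x_j}F_N+\frac1N\sum_{j\ne l}K(x_j-x_l)\cdot\nabla_{v_j}F_N=0.
\end{equation}
As in~\cite{DJ}, the particles are exchangeable: $F_N$ is always taken symmetric in $z_1,\ldots,z_N$. For $\beta>0$, the Maxwellian and the Gibbs equilibrium are the probability densities
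\[M_\beta(z):=(\tfrac\beta{2\pi})^{\frac d2}e^{-\frac\beta2|v|^2},\qquad M_{N,\beta}\,\propto\, M_\beta^{\otimes N}\exp\Big(-\frac\beta N\sum_{j<l}W(x_j-x_l)\Big).\]
By translation invariance, each $z_j$ has law $M_\beta$ under $M_{N,\beta}$. The initial perturbation is
\begin{equation}\label{eq:initial}
F_N|_{t=0}=F_N^\circ:=M_{N,\beta}\sum_{j=1}^Nf_\circ(z_j),\qquad f_\circ\in L^\infty(\Dd),\qquad\int_\Dd f_\circ M_\beta=0.
\end{equation}
The solutions considered in~\cite{DJ} satisfy a weighted $L^q$ conservation estimate for every $q<\infty$. We only use the case $q=4$,
\begin{equation}\label{eq:conserv}
\int_{\Dd^N}\frac{|F_N(t)|^4}{M_{N,\beta}^3}\le\int_{\Dd^N}\frac{|F_N^\circ|^4}{M_{N,\beta}^3},\qquad t\ge0.
\end{equation}
We write $F_{N,m}:=\int_{\Dd^{N-m}}F_N\,dz_{m+1}\ldots dz_N$ for the marginals, $\widehat W(\xi):=\int_{\T^d}W(x)e^{-2\pi i\xi\cdot x}dx$ for the Fourier coefficients, $a_-:=\max\{-a,0\}$, and $K\ast f:=K\ast\int_{\R^d}f\,dv$.

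\medskip
The following is~\cite[Theorem~1.1]{DJ}, with weaker assumptions and with its initial datum corrected; see Remarks~\ref{rem:assumptions} and~\ref{rem:datum}.

\begin{theor}\label{th:main}
Let $W\in L^1(\T^d)$ be even and centered, with $W_-\in L^\infty(\T^d)$ and $K=-\nabla W\in L^{4/3}(\T^d)$. Let $\beta>0$ satisfy
\begin{equation}\label{eq:theta}
\theta:=\beta\, e^{\beta\|W_-\|_{L^\infty}}\sup_{\xi\in\Z^d}\widehat W(\xi)_-<1.
\end{equation}
This holds for all small enough $\beta$, and for all $\beta<\infty$ if $\widehat W\ge0$.

Let $F_N$ be global bounded weak solutions of~\eqref{eq:Liouville}--\eqref{eq:initial} satisfying~\eqref{eq:conserv}. Then, for each $m\ge1$, as $N\uparrow\infty$,
\[F_{N,m}\to\sum_{j=1}^mf(t,z_j)\prod_{l\le m,\,l\ne j}M_\beta(z_l)\qquad\text{weakly-* in $L^\infty(\R^+;L^2(1/M_\beta^{\otimes m}))$},\]
hence also as distributions. Here $f$ is the unique weak solution in $L^\infty_\loc([0,\infty);L^1(\Dd))$ of
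\begin{equation}\label{eq:Vlasov}
\partial_tf+v\cdot\nabla_xf+(K\ast f)\cdot\nabla_vM_\beta=0,\qquad f|_{t=0}=\fin,
\end{equation}
and $\fin$ is the weak limit of $F^\circ_{N,1}$. With $\rho_\circ:=\int_{\R^d}f_\circ M_\beta\,dv$, it is given by
\begin{equation}\label{eq:fin}
\fin(z)=M_\beta(z)\big(f_\circ(z)+u(x)\big),\qquad\widehat u:=-\frac{\beta\widehat W}{1+\beta\widehat W}\,\widehat\rho_\circ.
\end{equation}
\end{theor}

\begin{rem}[Range of interactions]\label{rem:assumptions}
The assumptions in~\cite{DJ} are $W\in L^{2,\infty}$, $W_-\in L^\infty$, and $K\in L^p$ for some $p>\frac43$, with $\beta$ small unless $\widehat W(\xi)=|\xi|^{-d}$ for $\xi\neq0$. (This logarithmic kernel meets the assumption on $K$ when $d\ge2$.) All these cases are contained in Theorem~\ref{th:main}.

For repulsive Riesz potentials of order $s<\frac d2$, partition function bounds at every temperature have since been proved by Wang and Zhao~\cite{WZ}, using a Mayer--Penrose expansion and a heat-kernel decomposition, and by Delgadino, Gvalani, and Rosenzweig~\cite{DGR}, using the theory of degenerate $U$-statistics. Such bounds remove the restriction on $\beta$ from the argument of~\cite{DJ} for those potentials. Theorem~\ref{th:main} applies at every temperature for $s<\frac{3d}4-1$. When $d\ge5$, this includes orders $s>\frac d2$, for which the partition function diverges~\cite[Proposition~2.2]{DJ}. We do not discuss the whole-space variant in the appendix of~\cite{DJ}.
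\end{rem}

\begin{rem}[Initial datum]\label{rem:datum}
In the May 2026 version of~\cite{DJ}, the initial condition in~\eqref{eq:Vlasov} is printed as $f|_{t=0}=f_\circ$, and the limit of $F_{N,1}^\circ$ is not computed. The factor $M_\beta$ in~\eqref{eq:fin} is only a matter of normalization, but the term $u$ cannot be dropped. Indeed, under $M_{N,\beta}$ the first particle has a correlation of order $\frac1N$ with each of the other $N-1$ terms in~\eqref{eq:initial}, and these add up to the classical Debye--H\"uckel screening. For example, for $f_\circ=\cos(2\pi\xi\cdot x)$ with $\xi\ne0$, one gets
\[\fin=\frac{M_\beta f_\circ}{1+\beta\widehat W(\xi)}.\]
Since a weak solution determines its initial datum, the statement with datum $M_\beta f_\circ$ is true exactly when $W\ast\rho_\circ=0$.
\end{rem}

\section{Spectral gap estimate}\label{sec:gap}
From now on, $\E$, $\Var$, and $\|\cdot\|_q$ denote the expectation, variance, and $L^q$ norm under $M_{N,\beta}$. This section shows that $M_{N,\beta}$ satisfies, up to a constant, the Efron--Stein inequality~\cite{ES} for independent particles. In other words, the dynamics that resamples one particle at a time has a spectral gap, uniformly in $N$.

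At high temperature, inequalities of this kind follow from Dobrushin's condition~\cite{Wu}; see~\cite{BM} for an application to Coulomb gases. To cover all of~\eqref{eq:theta} at once, we use instead the Bochner method, developed for particle systems in~\cite{BCDP}. The observation that positive definiteness removes the smallness condition in this method is due to Kondratiev, Kuna, and Ohlerich~\cite{KKO}, for birth-and-death dynamics; see also~\cite{GJMPPS}. The reduction to two particles in Steps~2 and~3 below is the exchangeable case of a known criterion, which descends from Oppenheim's trickle-down theorem~\cite{Opp}; see~\cite{CL}, \cite[Theorem~1]{LL}, and the references there. We include its proof.

\begin{theor}[Poincar\'e inequality]\label{th:gap}
Let $W\in L^1(\T^d)$ be even and centered, with $W_-\in L^\infty(\T^d)$, and assume~\eqref{eq:theta}. There is $N_0=N_0(W,\beta)$ such that, for $N\ge N_0$, for every symmetric $G\in L^2(M_{N,\beta})$, and for every $G'\in L^2(M_{N,\beta})$ that does not depend on $z_1$,
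\begin{equation}\label{eq:gap}
\Var G\le\frac{2N}{1-\theta}\,\|G-G'\|_2^2.
\end{equation}
\end{theor}

\subsection{Conditional densities}
Set $A:=e^{\beta\|W_-\|_{L^\infty}}$. Given $z_{k+1},\ldots,z_N$, the variables $z_1,\ldots,z_k$ have conditional density
\begin{equation}\label{eq:cond}
\frac{e^{-Y}}{\int_{(\T^d)^k}e^{-Y}dx_1\ldots dx_k}\,M_\beta^{\otimes k}\le A^kM_\beta^{\otimes k},\qquad Y:=\frac\beta N\sum_{j=1}^k\sum_{l=j+1}^NW(x_j-x_l).
\end{equation}
Indeed, $e^{-Y}\le A^k$, and the denominator is at least $1$ by Jensen's inequality since $W$ is centered.

\subsection{Proof of Theorem~\ref{th:gap}}
Let $\E_j$ be the conditional expectation given all variables except $z_j$, and let $Q_j:=\Id-\E_j$. Both are orthogonal projections in $L^2(M_{N,\beta})$. Set
\[w:=1-e^{-\frac\beta NW},\qquad\lambda_N:=\frac{A\sup_\xi\widehat w(\xi)_-}{1-A\|w\|_{L^1}}.\]
As $|Nw|\le\beta A|W|$, dominated convergence gives $Nw\to\beta W$ in $L^1(\T^d)$. Hence $N\widehat w\to\beta\widehat W$ uniformly, and $N\lambda_N\to\theta$. We choose $N_0\ge2$ so that $A\|w\|_{L^1}<1$ and $N\lambda_N\le\frac{1+\theta}2$ for $N\ge N_0$.

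In the first two steps we freeze $z_3,\ldots,z_N$. The conditional density of $(z_1,z_2)$ is then
\[\nu(z_1,z_2)=Z^{-1}\big(1-w(x_1-x_2)\big)\mu(z_1)\mu(z_2),\]
where $Z>0$ is a normalization and $\mu$ is the probability density proportional to $M_\beta e^{-\frac\beta N\sum_{l\ge3}W(x-x_l)}$. As in~\eqref{eq:cond}, we have $\mu\le AM_\beta$, so $\int_{\R^d}\mu\,dv\le A$. We write $\langle\cdot,\cdot\rangle_\nu$ and $\|\cdot\|_\nu$ for the scalar product and norm of $L^2(\nu)$, and $h_j:=h(z_j)$ for a function $h$ on $\Dd$.

\medskip\noindent
{\bf Step~1:} Pair covariance: for bounded $h:\Dd\to\R$ with $\langle h_1,1\rangle_\nu=0$,
\begin{equation}\label{eq:pair}
\langle h_1,h_2\rangle_\nu\le\lambda_N\|h_1\|_\nu^2.
\end{equation}
Let $c:=\int_\Dd h\mu$ and $r(x):=\int_{\R^d}(h-c)\mu\,dv$. Then $\int_{\T^d}r=0$, and $\int_{\T^d}r^2\le A\int_\Dd(h-c)^2\mu$ by the Cauchy--Schwarz inequality. Parseval's identity gives
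\[Z\langle h_1-c,h_2-c\rangle_\nu=-\sum_\xi\widehat w(\xi)|\widehat r(\xi)|^2\le A\sup_\xi\widehat w(\xi)_-\int_\Dd(h-c)^2\mu.\]
On the other hand, integrating first in $z_2$,
\[Z\|h_1-c\|_\nu^2\ge(1-A\|w\|_{L^1})\int_\Dd(h-c)^2\mu.\]
Since $h_1$ and $h_2$ are centered under $\nu$, these two bounds yield $\langle h_1,h_2\rangle_\nu+c^2\le\lambda_N(\|h_1\|_\nu^2+c^2)$. As $\lambda_N\le1$, this proves~\eqref{eq:pair}.

\medskip\noindent
{\bf Step~2:} Cross terms: for bounded symmetric $G$,
\begin{equation}\label{eq:cross}
\langle Q_1G,Q_2G\rangle_\nu\ge-\lambda_N\|Q_1G\|_\nu^2.
\end{equation}
Subtracting a function of the frozen variables, we may assume $\langle G,1\rangle_\nu=0$. By symmetry in $z_1,z_2$, we have $\E_2G=h_1$ and $\E_1G=h_2$ for one and the same function $h$, to which Step~1 applies. Set $a:=\|h_j\|_\nu^2=\langle G,h_j\rangle_\nu$. If $a=0$, then $Q_1G=Q_2G$ and~\eqref{eq:cross} is clear. Otherwise, write $\langle h_1,h_2\rangle_\nu=\tau a$, so that $\tau\le\lambda_N$. By the Cauchy--Schwarz inequality,
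\[4a^2=\langle G,h_1+h_2\rangle_\nu^2\le2a(1+\tau)\|G\|_\nu^2,\]
that is, $2a\le(1+\tau)\|G\|_\nu^2$. Therefore
\[\langle Q_1G,Q_2G\rangle_\nu=\|G\|_\nu^2-2a+\tau a\ge-\tau\big(\|G\|_\nu^2-a\big)=-\tau\|Q_1G\|_\nu^2,\]
and~\eqref{eq:cross} follows.

\medskip\noindent
{\bf Step~3:} Conclusion.\\
The operator $L:=\sum_{j=1}^NQ_j$ is bounded, self-adjoint, and nonnegative on the space of symmetric functions in $L^2(M_{N,\beta})$, where it satisfies $\E[G\,LG]=N\|Q_1G\|_2^2$. Averaging~\eqref{eq:cross} over $z_3,\ldots,z_N$, we find
\[\|LG\|_2^2=N\|Q_1G\|_2^2+N(N-1)\,\E[Q_1G\,Q_2G]\ge(1-N\lambda_N)N\|Q_1G\|_2^2\ge\tfrac{1-\theta}2\,\E[G\,LG].\]
By density, $L^2\ge\frac{1-\theta}2L$ on this space, so the spectrum of $L$ does not meet $(0,\frac{1-\theta}2)$. If $LG=0$, then $G=\E_jG$ for all $j$, which forces $G$ to be constant because $M_{N,\beta}>0$ almost everywhere. The spectral theorem thus gives
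\[\tfrac{1-\theta}2\Var G\le\E[G\,LG]=N\|Q_1(G-G')\|_2^2\le N\|G-G'\|_2^2,\]
which is~\eqref{eq:gap}.\qed

\section{A priori bounds on correlations}\label{sec:correl}
In the rest of the paper, the assumptions of Theorem~\ref{th:main} are in force and $N\ge N_0$. The notation $\lesssim$ hides constants that depend only on $d,W,\beta,\|f_\circ\|_{L^\infty}$, and on $m$ when indicated. Statements about $F_N(t)$ hold for $t=0$ and for almost every $t>0$.

We use the same correlation functions as in~\cite{BGS,DSR,DJ},
\[H_{N,m}:=(\Id-\pi_\beta)^{\otimes m}F_{N,m},\qquad\pi_\beta h:=M_\beta\int_\Dd h.\]
They obey the following bounds, uniformly in time.

\begin{prop}\label{prop:correl}
We have $\int_\Dd|H_{N,1}(t)|^2/M_\beta\lesssim1$ and, for $2\le m\le N$,
\begin{equation}\label{eq:correl}
\Big(\int_{\Dd^m}\frac{|H_{N,m}(t)|^2}{M_\beta^{\otimes m}}\Big)^\frac12\lesssim_mN^{-\frac12},\qquad\Big(\int_{\Dd^m}\frac{|H_{N,m}(t)|^4}{(M_\beta^{\otimes m})^3}\Big)^\frac14\lesssim_m1.
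\end{equation}
\end{prop}

We first bound the size of $F_N$ relative to the Gibbs measure. The proposition then follows by duality in Section~\ref{sec:proof-correl}. Each of the two arguments consists in applying~\eqref{eq:gap} twice.

\subsection{Moment bound on Liouville solution}
Let $h\in L^2(M_\beta)$ with $\int_\Dd hM_\beta=0$. Applying~\eqref{eq:gap} to the centered variable $G=\sum_{j=1}^Nh(z_j)$, with $G'=G-h(z_1)$, we get the case $m=1$ of
\begin{equation}\label{eq:linear}
\Big\|\sum_{j=m}^Nh(z_j)\Big\|_2\lesssim_mN^\frac12\|h\|_{L^2(M_\beta)}.
\end{equation}
The other cases follow by the triangle inequality. To reach the fourth moment, we use the standard device of applying the Poincar\'e inequality to a square, cf.~\cite{AS}.

\begin{lem}\label{lem:g}
The function $g_N:=F_N/M_{N,\beta}$ satisfies $\|g_N(t)\|_4\lesssim N^\frac12$ and $\E[g_N(t)]=0$. Moreover, in the weak sense, with initial datum $F_{N,1}^\circ$,
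\begin{equation}\label{eq:BBGKY}
\partial_tF_{N,1}+v\cdot\nabla_xF_{N,1}+\frac{N-1}N\nabla_v\cdot\int_\Dd K(x-x_*)F_{N,2}(z,z_*)\,dz_*=0.
\end{equation}
\end{lem}

\begin{proof}
Let $S:=\sum_{j=1}^Nf_\circ(z_j)$, so that $\E[S^2]\lesssim N$ by~\eqref{eq:linear}. Apply~\eqref{eq:gap} with $G=S^2$ and $G'=(S-f_\circ(z_1))^2$. Since $|G-G'|\lesssim1+|S|$, we obtain from~\eqref{eq:conserv}
\[\|g_N(t)\|_4^4\le\E[S^4]=\Var(S^2)+\E[S^2]^2\lesssim N^2.\]
By H\"older's inequality and~\eqref{eq:cond}, it follows that $F_N$ and $K(x_j-x_l)F_N$ belong to $L^\infty(\R^+;L^1(\Dd^N))$. We may therefore test~\eqref{eq:Liouville} with smooth compactly supported functions of $t$ alone, or of $(t,z_1)$ alone: a cut-off at scale $R$ in the other velocities produces an error that vanishes as $R\uparrow\infty$. The first choice gives $\E[g_N(t)]=\E[S]=0$, and the second gives~\eqref{eq:BBGKY} by symmetry.
\end{proof}

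\subsection{Proof of Proposition~\ref{prop:correl}}\label{sec:proof-correl}
For $\Phi\in L^1(M_\beta^{\otimes m})$, let $\Psi$ be obtained by symmetrizing $\Phi$ and then subtracting the $M_\beta$-average in each variable in turn. The map $\Phi\mapsto\Psi$ has norm at most $2^m$ on every $L^q(M_\beta^{\otimes m})$. Define a linear operator $T$ by
\[T\Phi:=U-\E[U],\qquad U:=\binom Nm^{-1}\sum_{J\subset\{1,\ldots,N\},\,|J|=m}\Psi(z_J),\]
where $z_J:=(z_j)_{j\in J}$. As $g_N$ is symmetric and centered, we have for bounded $\Phi$,
\begin{equation}\label{eq:dual}
\int_{\Dd^m}\Phi H_{N,m}=\int_{\Dd^m}\Psi F_{N,m}=\E[g_N\,T\Phi].
\end{equation}
For $m=1$, estimate~\eqref{eq:linear} reads $\|T\Phi\|_2\lesssim N^{-1/2}\|\Phi\|_{L^2(M_\beta)}$. Together with~\eqref{eq:dual} and $\|g_N\|_2\le\|g_N\|_4\lesssim N^{1/2}$, this proves the bound on $H_{N,1}$.

Now let $m\ge2$, and consider
\[V:=\frac1{N-m+1}\sum_{j=m}^N\Psi(z_1,\ldots,z_{m-1},z_j).\]
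We use~\eqref{eq:cond} with $k=m-1$, and then~\eqref{eq:linear} for the centered functions $\Psi(y,\cdot)$, to get
\[\|V\|_2^2\le\frac{A^{m-1}}{(N-m+1)^2}\int_{\Dd^{m-1}}\Big\|\sum_{j=m}^N\Psi(y,z_j)\Big\|_2^2\,M_\beta^{\otimes(m-1)}(y)\,dy\lesssim_mN^{-1}\|\Phi\|_{L^2(M_\beta^{\otimes m})}^2.\]
Let $U'$ be the part of $U$ made of the terms with $1\notin J$. Then $U-U'$ is $\frac mN$ times the average of $V$ over all permutations of $z_2,\ldots,z_N$, so $\|U-U'\|_2\le\frac mN\|V\|_2$. Hence, by~\eqref{eq:gap},
\begin{equation}\label{eq:T2}
\|T\Phi\|_2\lesssim N^\frac12\|U-U'\|_2\lesssim_mN^{-1}\|\Phi\|_{L^2(M_\beta^{\otimes m})}.
\end{equation}
In addition, \eqref{eq:cond} with $k=m$ gives $\|T\Phi\|_1\lesssim_m\|\Phi\|_{L^1(M_\beta^{\otimes m})}$. By the Riesz--Thorin theorem, the $L^{4/3}$ operator norm of $T$ is bounded by the geometric mean of its $L^1$ and $L^2$ operator norms, so
\begin{equation}\label{eq:T43}
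\|T\Phi\|_{4/3}\lesssim_mN^{-\frac12}\|\Phi\|_{L^{4/3}(M_\beta^{\otimes m})}.
\end{equation}
We insert~\eqref{eq:T2} and~\eqref{eq:T43} into~\eqref{eq:dual}, use H\"older's inequality with $\|g_N\|_2\le\|g_N\|_4\lesssim N^{1/2}$, and take the supremum over $\Phi$. This gives the two bounds in~\eqref{eq:correl}.\qed

\section{Linearized mean-field limit}
We now prove Theorem~\ref{th:main}. Steps~1 and~3 follow the scheme of~\cite[Section~4]{DJ}, and Step~2 supplies the initial datum. Writing $\Id=\pi_\beta+(\Id-\pi_\beta)$ in each variable and using $\int_{\Dd^N}F_N=0$, we have
\begin{equation}\label{eq:expand}
F_{N,m}=\sum_{\varnothing\ne J\subset\{1,\ldots,m\}}H_{N,|J|}(z_J)\prod_{l\le m,\,l\notin J}M_\beta(z_l),\qquad H_{N,1}=F_{N,1}.
\end{equation}
By Proposition~\ref{prop:correl}, the terms with $|J|\ge2$ tend to $0$ in $L^\infty(\R^+;L^2(1/M_\beta^{\otimes m}))$. It therefore suffices to treat $m=1$.

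\medskip\noindent
{\bf Step~1:} Closure of the force term.\\
By~\eqref{eq:expand} with $m=2$ and by $\int_{\T^d}K=0$,
\begin{equation}\label{eq:closure}
\int_\Dd K(x-x_*)F_{N,2}(z,z_*)\,dz_*=M_\beta\,K\ast F_{N,1}+R_N,
\end{equation}
where $R_N(z):=\int_\Dd K(x-x_*)H_{N,2}(z,z_*)\,dz_*$. Split $K$ at height $N^{1/4}$. Using the first bound in~\eqref{eq:correl} for the bounded part and the second for the rest, we find, uniformly in time,
\begin{equation}\label{eq:R}
\|R_N(t)\|_{L^1(\Dd)}\lesssim N^{-\frac14}+\big\|K\mathbf 1_{|K|>N^{1/4}}\big\|_{L^{4/3}(\T^d)}\to0.
\end{equation}

\medskip\noindent
{\bf Step~2:} Proof that $F^\circ_{N,1}\to\fin$ weakly in $L^2(1/M_\beta)$.\\
Under $M_{N,\beta}$, the velocity $v_1$ is independent of all other variables. Hence
\[F_{N,1}^\circ(z)=M_\beta(z)\big(f_\circ(z)+u_N(x)\big),\qquad u_N(x_1):=\E\Big[\sum_{j=2}^Nf_\circ(z_j)\,\Big|\,x_1\Big].\]
The functions $u_N$ have mean zero, and they are bounded in $L^2(\T^d)$ by Proposition~\ref{prop:correl} at $t=0$. So we only need to show $\widehat u_N(\xi)\to\widehat u(\xi)$ for $\xi\ne0$. We start from the identity behind the classical Yvon--Born--Green hierarchy,
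\[\nabla_{x_1}M_{N,\beta}=\frac\beta N\sum_{l=2}^NK(x_1-x_l)\,M_{N,\beta}.\]
It holds weakly because $W\in W^{1,1}$ is bounded below, so that $e^{-\beta W/N}\in W^{1,1}\cap L^\infty$. Multiply it by $S-f_\circ(z_1)=\sum_{j\ge2}f_\circ(z_j)$, which does not depend on $z_1$, and integrate over $z_2,\ldots,z_N$. On the right-hand side, the term $-f_\circ(z_1)$ contributes $-f_\circ\nabla_xM_\beta=0$. With $\beta_N:=\beta\frac{N-1}N$, we are left with
\[M_\beta\nabla u_N=\beta_N\int_\Dd K(x-x_*)F_{N,2}^\circ(z,z_*)\,dz_*.\]
Integrating in $v$ and using~\eqref{eq:closure}--\eqref{eq:R} at $t=0$, we get
\[\nabla\big(u_N+\beta_NW\ast(\rho_\circ+u_N)\big)\to0\qquad\text{in $L^1(\T^d)$}.\]
Thus $(1+\beta_N\widehat W(\xi))\widehat u_N(\xi)\to-\beta\widehat W(\xi)\widehat\rho_\circ(\xi)$ for each $\xi\ne0$. Since $1+\beta\widehat W\ge1-\theta>0$, the claim follows.

\medskip\noindent
{\bf Step~3:} Conclusion.\\
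By~\eqref{eq:BBGKY} and~\eqref{eq:closure},
\[\partial_tF_{N,1}+v\cdot\nabla_xF_{N,1}+\tfrac{N-1}N(K\ast F_{N,1})\cdot\nabla_vM_\beta=-\tfrac{N-1}N\nabla_v\cdot R_N.\]
By Proposition~\ref{prop:correl}, $F_{N,1}$ is bounded in $L^\infty(\R^+;L^2(1/M_\beta))$, which embeds in $L^\infty(\R^+;L^1(\Dd))$. Let $f$ be a weak-* limit point. When the equation is tested with a function in $C^\infty_c([0,\infty)\times\Dd)$, the marginal $F_{N,1}$ is only paired with bounded functions that have compact support in time, because $K\in L^1$. By~\eqref{eq:R} and Step~2, we can thus pass to the limit, and $f$ is a weak solution of~\eqref{eq:Vlasov}.

Finally, the difference $\tilde f$ of two weak solutions in $L^\infty_\loc([0,\infty);L^1(\Dd))$ solves the free transport equation with zero datum and with source $-(K\ast\tilde f)\cdot\nabla_vM_\beta$. Duhamel's formula gives
\[\|\tilde f(t)\|_{L^1(\Dd)}\le\|K\|_{L^1(\T^d)}\|\nabla_vM_\beta\|_{L^1(\R^d)}\int_0^t\|\tilde f(s)\|_{L^1(\Dd)}\,ds,\]
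so $\tilde f=0$ by Gr\"onwall's lemma. The limit point is therefore unique, and the whole sequence converges.\qed

\end{document}
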